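\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\x}{\mathfrak{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Circulant determinants as Alexander polynomials\\ of periodic knots, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murasugi showed that the Alexander polynomial of a knot of period $n$ comes from the determinant of a circulant polynomial matrix satisfying three identities. Davis and Livingston asked whether these conditions are sufficient, and proved that they are when the linking number with the axis is $1$. We show that the answer is negative for every period $n\geq2$. We then characterize the Alexander polynomials of periodic knots, for all periods and linking numbers, by a local-global principle. Under a squarefreeness assumption modulo the primes dividing $n$, the characterization is explicit: it consists of a count of roots on the unit circle and finitely many parity conditions. For irreducible polynomials no assumption is needed, and the count of roots is the only condition beyond Murasugi's.
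\end{abstract}

\section{Introduction}

In \cite{NW}, Noferini and Williams compute Smith forms of circulants built from cyclotomic polynomials, and deduce the homology of cyclic branched covers of several families of knots. To produce examples, they use that every symmetric integer Laurent polynomial with value $1$ at $t=1$ is an Alexander polynomial. This paper treats the same realization problem in the presence of a cyclic symmetry, where the circulants have polynomial entries.

Fix $n\geq2$. A knot in $S^3$ has \emph{period} $n$ if it is invariant under a rotation of order $n$ whose axis it avoids. Equivalently, it is the preimage of a knot under the $n$-fold cyclic cover of $S^3$ branched over the unknot. The absolute value $\lambda$ of its linking number with the axis is coprime to $n$. The study of the Alexander polynomials of such knots goes back to Fox \cite{Fox}.

Let $R:=\Z[g]/\langle g^n-1\rangle$. Sending $g$ to the companion matrix $C$ of $t^n-1$ identifies $R$ with the ring of integer circulants. A bar denotes the involution that inverts $g$ and $t$, the symbol $\doteq$ denotes equality up to $\pm t^k$, and $\delta_\lambda(t):=1+t+\cdots+t^{\lambda-1}$. For $\gcd(n,\lambda)=1$, a \emph{Murasugi polynomial of type $(n,\lambda)$} is an element $D\in R[t^{\pm1}]$ such that
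\begin{equation}\label{eq:M}
\overline D=(gt)^{1-\lambda}D,\qquad D(g,1)=\delta_\lambda(g),\qquad D(1,t)=\delta_\lambda(t)\Delta_0(t)
\end{equation}
for some $\Delta_0\in\Z[t^{\pm1}]$. We put
\[
\Delta_D(t):=\frac{\det D(C,t)}{\delta_\lambda(t)}=\Delta_0(t)\prod_{\zeta^n=1,\ \zeta\ne1}D(\zeta,t).
\]
By a theorem of Murasugi \cite{Mur} and the Torres conditions \cite{Tor}, the Alexander polynomial of a knot of period $n$ is $\doteq\Delta_D$ for some such $D$. Davis and Livingston \cite{DL} raised the question of the converse, and proved it for $\lambda=1$. To our knowledge it has remained open for $\lambda>1$.

We show that the converse fails, and we determine what replaces it. For example, for every integer $M$ the polynomial
\begin{equation}\label{eq:family}
\bigl(t^4+(1-3M)t^3+(6M-5)t^2+(1-3M)t+1\bigr)^2
\end{equation}
satisfies Murasugi's conditions for period $3$. By Example \ref{ex:family}, it belongs to a knot of period $3$ if and only if $M\geq1$.

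Several earlier works are close to our methods. Ko and Song \cite{KS} characterize Seifert matrices of periodic knots. Proposition \ref{prop:geo} is a result of the same kind, which we prove in the form we need. The numbers $\rho_j$ below also occur in the limits of link signatures computed in \cite{CMP}. Our residues and parity conditions follow ideas of Stoltzfus \cite{Sto}, Bayer-Fluckiger and Taelman \cite{BT}, and Bayer-Fluckiger \cite{Bay}, developed for lattices without the action of $R$. We use four classical results.
\begin{itemize}
\item \emph{Hilbert reciprocity} \cite[Section 71]{OM}. Let $K/K^+$ be a quadratic extension of number fields. An element of $K^{+\times}$ fails to be a local norm at an even number of places, and every finite set of nonsplit places of even size arises in this way.
\item \emph{Landherr's Theorem} \cite[Chapter 10]{Sch}. Nondegenerate hermitian forms over $K$ that are isometric at all places are isometric. At a finite place, they are classified by the rank and the determinant modulo norms. The same then holds for skew-hermitian forms.
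\item \emph{Strong approximation} \cite[Theorem 7.12]{PR}. In a symplectic group, or in the special unitary group of an isotropic form, the rational points are dense in the points over the finite adeles.
\item \emph{Wall's lifting theorem} \cite{Wall}. Over a complete semilocal ring with involution, nonsingular $(\pm1)$-quadratic forms on finitely generated projective modules are isomorphic if their reductions modulo the radical are.
\end{itemize}

Section \ref{sec:main} states the local-global principle (Theorem \ref{thm:LG}), the explicit criterion (Theorem \ref{thm:explicit}), and two corollaries. Section \ref{sec:proof} contains the proofs. In Section \ref{sec:app} we give counterexamples to the converse of Murasugi's theorem in every period, and a consequence for links.

\section{Main results}\label{sec:main}

From now on $n$ and $\lambda$ are coprime, and
\[
\rho_j:=\lambda-1-2\lfloor\lambda j/n\rfloor\qquad(0<j<n).
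\]

\subsection{A local-global principle}

A \emph{form} on an $R$-module is an $R$-valued sesquilinear form $\theta$, antilinear in the first variable. We write $\theta^*(x,y):=\overline{\theta(y,x)}$ and $S:=\theta-\theta^*$, and use the same terms after extending scalars. Let $U$ be the square matrix of size $\lambda-1$ with $1$ on the diagonal, $-1$ just above it, and $0$ elsewhere. Let $J_h$ be the direct sum of $h$ copies of $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Define
\[
P_h:=(R/\langle\delta_n(g)\rangle)^{\lambda-1}\oplus R^{2h},\qquad \theta_h:=(1-\bar g)U\oplus J_h .
\]
Let $\E$ be the additive group generated by the forms $\overline{\alpha(x)}\alpha(y)$ with $\alpha\in\Hom_R(P_h,R)$. A form on $P_h$ is \emph{admissible} if it lies in $\theta_h+\E$. A form on $P_h\otimes\Z_p$ is admissible if it lies in $\theta_h+\E\otimes\Z_p$.

A linear map $R/\langle\delta_n(g)\rangle\to R$ has values in $\langle1-g\rangle$. Hence an admissible form has a matrix
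\begin{equation}\label{eq:shape}
\begin{bmatrix}(1-\bar g)(U+(1-g)A)&(1-\bar g)B\\(1-g)B^*&J_h+H\end{bmatrix},\qquad A=A^*,\quad H=H^*.
\end{equation}
We associate with it the polynomial
\[
D_\theta:=t^{-h}\det\begin{bmatrix}U+gtU^T+(1-t)(1-g)A&(1-t)B\\(1-t)(1-g)B^*&J_h-tJ_h^T+(1-t)H\end{bmatrix}.
\]
Evaluating at the $n$-th roots of unity, and using $\det(U+tU^T)=\delta_\lambda(t)$, shows that $D_\theta$ depends only on $\theta$ and satisfies \eqref{eq:M}. We call $D$ \emph{realizable} if $D=D_\theta$ for an admissible form over $\Z$. The name is justified as follows.

\begin{proposition}\label{prop:geo}
A polynomial $\Delta$ is the Alexander polynomial of a knot of period $n$ and linking number $\lambda$ if and only if $\Delta\doteq\Delta_D$ for a realizable $D$ of type $(n,\lambda)$.
\end{proposition}

Given $\Delta$ and $n$ there are finitely many candidates $D$, found by factoring $\Delta$ over cyclotomic fields. The problem is to decide which of them are realizable.

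A \emph{Seifert space} is a finitely generated $R\otimes\Q$-module $V$ with a form $\theta$ such that $S$ is nondegenerate. We write $V_\zeta$ for the complex vector space obtained by sending $g$ to $\zeta$. The form $-iS$ on $V_\zeta$ is hermitian.

\begin{theorem}\label{thm:LG}
A Murasugi polynomial $D$ is realizable if and only if there are an integer $h\geq0$ and a Seifert space $V$ such that:
\begin{enumerate}
\item[(i)] for $0<j<n$ and $\zeta=e^{2\pi ij/n}$, the signature of $-iS$ on $V_\zeta$ is $\rho_j$;
\item[(ii)] for every prime $p$, the space $V\otimes\Q_p$ is isomorphic to $(P_h\otimes\Q_p,\theta^{(p)})$ for an admissible form $\theta^{(p)}$ over $\Z_p$ with $D_{\theta^{(p)}}=D$.
\end{enumerate}
\end{theorem}

Thus the class group of $R$ gives no obstruction.

\subsection{An explicit criterion}

Let $m\mid n$, $m>1$, and put $k:=\Q(\zeta_m)$ and $\OO:=\Z[\zeta_m]$. For an irreducible factor $q$ of $D(\zeta_m,t)$ in $k[t^{\pm1}]$, let $K_q:=k[t^{\pm1}]/\langle q\rangle$. We call $q$ \emph{reciprocal} if the involution preserves $\langle q\rangle$. It then acts on $K_q$, with fixed field $K_q^+$. At a prime $\w$ of $K_q$ that is invariant under the involution, $t$ is a unit. The maximal ideal of $\OO[t^{\pm1}]$ below $\w$ is called a \emph{center} of $q$. We use the following terms.
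\begin{itemize}
\item An invariant maximal ideal is \emph{real} if the involution is trivial on its residue field.
\item A maximal ideal is \emph{special} if $m$ is a power of a prime $p$ and the ideal is $\langle1-\zeta_m,\phi(t)\rangle$, where $\phi\neq t+1$ is a self-reciprocal irreducible factor of $\delta_\lambda$ modulo $p$.
\item The \emph{classes of level $m$} are the classes of reciprocal factors under the equivalence relation generated by having a common center.
\item A class is \emph{free} if one of its factors has a real center, or if $m=2$ and one of its factors has a root on the unit circle.
\end{itemize}
Common centers divide resultants, so the classes are found by a finite computation. For a class $\K$, let $s_\K$ be the number of its special centers. Let $\varepsilon_\K\in\{0,1\}$ be the parity of the total degree of its factors, counted with multiplicity.

Finally, $D$ is \emph{tame} if it is a squarefree Laurent polynomial modulo every maximal ideal of $R$ that contains $n$. If $n$ is a power of $p$, this says that $\delta_\lambda\Delta_0$ is squarefree modulo $p$, which is automatic when $\Delta_0=1$.

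\begin{theorem}\label{thm:explicit}
Let $D$ be a Murasugi polynomial of type $(n,\lambda)$. For each $\zeta=e^{2\pi ij/n}$ with $0<j<n/2$, list the roots of $D(\zeta,t)$ on the unit circle with multiplicity. If $D$ is realizable, then the entries of these lists can be given signs $\pm1$ so that:
\begin{enumerate}
\item[(a)] the signs in the $j$-th list add up to $\rho_j$;
\item[(b)] for every class $\K$ that is not free, of any level $m>1$,
\begin{equation}\label{eq:parity}
\frac12\sum_{\zeta}\bigl(\sigma_\K(\zeta)-\varepsilon_\K\bigr)\equiv s_\K\pmod 2.
\end{equation}
Here $\zeta$ runs over the primitive $m$-th roots of unity with positive imaginary part, and $\sigma_\K(\zeta)$ is the sum of the signs of the roots that come from factors in $\K$.
\end{enumerate}
Conversely, if such signs exist and $D$ is tame, then $D$ is realizable.
\end{theorem}

For $m=2$ the sum in \eqref{eq:parity} is empty, and the condition is that $s_\K$ be even.

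\begin{example}
Let $(n,\lambda)=(3,4)$, $\Delta_0=1$ and $D(\zeta_3,t)=\zeta_3(1+\zeta_3t)(t^2-3t+1)$. This $D$ is tame, and the single root on the unit circle gives (a). The quadratic factor has the special center $\langle1-\zeta_3,t^2+1\rangle$, and as a class on its own it would violate (b). However, it shares the center $\langle2,1+\zeta_3t\rangle$ with the linear factor, which has the real center $\langle1-\zeta_3,t+1\rangle$. So there is one class, it is free, and $D$ is realizable. Indeed, $(t^2-t+1)(t^2-3t+1)^2$ is the polynomial of the knot $9_{40}$, which has period $3$.
\end{example}

\begin{remark}
Theorem \ref{thm:LG} and the necessity of (a) and (b) hold for every $D$. When $D$ is not tame, we do not reduce condition (ii) at the primes dividing $n$ to a closed form, and we do not claim that (a) and (b) suffice.
\end{remark}

\subsection{Two corollaries}

The first corollary follows from (a) and complex conjugation.

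\begin{corollary}\label{cor:roots}
The Alexander polynomial of a knot of period $n$ and linking number $\lambda$ has at least $\sum_{j=1}^{n-1}|\rho_j|$ roots on the unit circle, counted with multiplicity.
\end{corollary}

\begin{corollary}\label{cor:irr}
Let $\Delta$ be irreducible over $\Q$. Then $\Delta$ is the Alexander polynomial of a knot of period $n$ if and only if $\Delta\doteq\Delta_D$ for a Murasugi polynomial $D$ such that, for each $0<j<n$, the polynomial $D(e^{2\pi ij/n},t)$ has at least $|\rho_j|$ roots on the unit circle.
\end{corollary}

\section{Proofs of the main results}\label{sec:proof}

On a Seifert space, define $\Gamma$ by $\theta(x,y)=S(x,\Gamma y)$. Its adjoint with respect to $S$ is $1-\Gamma$, and giving $\theta$ is the same as giving such a pair $(S,\Gamma)$. We let a variable $z$ act as $\Gamma$, and set $\bar z:=1-z$. For an admissible form with polynomial $D$, the identity $\theta-t\theta^*=S\cdot(t+(1-t)\Gamma)$ gives
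\begin{equation}\label{eq:dets}
\det\bigl(t+(1-t)\Gamma\mid V_\zeta\bigr)=\begin{cases}t^hD(\zeta,t)/\delta_\lambda(\zeta),&\zeta\ne1,\\ t^h\Delta_0(t),&\zeta=1.\end{cases}
\end{equation}
We pass between polynomials in $t$ and monic polynomials in $z$ by $t=z/(z-1)$. Since $\delta_\lambda(\zeta)$ is a unit for $\zeta\ne1$, the polynomials in $z$ obtained from a Murasugi polynomial in this way have algebraic integer coefficients.

For a projective module $Y$ with an endomorphism $\Gamma$, we write $\mathbb H(Y)$ for $Y\oplus Y^*$, with the hyperbolic form $S$ and the endomorphism $\Gamma\oplus(1-\Gamma^*)$.

\subsection{Proof of Proposition \ref{prop:geo}}

Let $\bar K$ and $\bar A$ be the images of a periodic knot and of its axis in the quotient sphere. Take a Seifert surface for $\bar K$. Adding tubes along $\bar A$ between consecutive intersection points of opposite sign gives a surface $\bar F$, say of genus $h$, that meets $\bar A$ in exactly $\lambda$ points, all of the same sign. Its preimage $F$ is an invariant Seifert surface. Conversely, every such $\bar F$ lifts to a Seifert surface of a periodic knot. The Seifert pairing $\ell$ of $F$ defines the form $\theta(x,y):=\sum_{r=0}^{n-1}\ell(g^rx,y)g^r$ on $H_1(F)$. We claim that, up to isomorphism, the forms obtained are exactly the admissible ones. Multiplying the equations \eqref{eq:dets} over all $\zeta$ then proves the Proposition.

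The Seifert form of the Milnor fibre of $u^n+v^\lambda$ is, up to sign, the tensor product of those of $u^n$ and $v^\lambda$ \cite{Sak}. Let $g$ rotate $u$. For a suitable choice of the generator and of the sign convention, made once and for all, this form is $(P_0,\theta_0)$. Adding $h$ trivial handles to the quotient surface gives a model with form $(P_h,\theta_h)$.

Any $\bar F$ can be decomposed into $\lambda$ meridian discs of $\bar A$, a central disc, $\lambda$ bands joining the meridian discs to the central one in the order in which they occur along $\bar A$, and $h$ standard pairs of bands. Pushing one intersection point around a loop in $\bar F$ changes the linking number of a curve with $\bar A$ by its intersection number with that loop. So we may choose the last $2h$ bands to have linking number $0$ with $\bar A$. After an isotopy preserving $\bar A$, the discs agree with those of the model. Since $\pi_1(S^3\setminus\bar A)=\Z$ and the meridian discs can be rotated about $\bar A$, we may also assume that corresponding bands are homotopic in $S^3\setminus\bar A$ relative to their ends. Hence $\bar F$ is obtained from the model by full twists in bands and crossing changes between bands.

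Each lifted band defines a functional $a$ on $H_1(F)$, which counts passages over the band. It also defines the $R$-linear functional $\alpha(x):=\sum_ra(g^rx)g^{-r}$. The functionals $a$ generate $H^1(F)$, so the functionals $\alpha$ generate $\Hom_R(P_h,R)$ additively. A full twist changes $\theta$ by $\pm\overline{\alpha(x)}\alpha(y)$. A crossing change alters it by $\pm(\overline{\alpha(x)}\beta(y)+\overline{\beta(x)}\alpha(y))$. Any two lifted bands can be crossed, with either sign, by a finger move that winds suitably around $\bar A$. These changes generate $\E$, which proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:LG}}

\begin{lemma}\label{lem:sign}
Admissible forms satisfy condition (i) of Theorem \ref{thm:LG}.
\end{lemma}
\begin{proof}
The form $S$ is the same for all admissible $\theta$, and it is hyperbolic on $R^{2h}$. Put $\varphi:=\pi j/n$. On the other summand, $-iS$ is a positive multiple of $e^{-i\varphi}U+e^{i\varphi}U^T$. This tridiagonal matrix has eigenvalues $2\cos\varphi-2\cos(r\pi/\lambda)$ for $0<r<\lambda$. None is zero, and exactly $\lfloor\lambda j/n\rfloor$ are negative.
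\end{proof}

The ring $R_p:=R\otimes\Z_p$ is a product of complete local rings. In exactly one of them, which we denote by $R_p^\circ$, the element $1-g$ is not a unit. In the others $\delta_n(g)=0$. Let $P^\circ:=P_0\otimes_RR_p^\circ$, which is zero if $p\nmid n$. Then $P_h\otimes\Z_p$ is the $\theta_h$-orthogonal sum of $P^\circ$ and a projective module on which $S$ is unimodular.

\begin{lemma}\label{lem:local}
Let $(L,\theta)$ be an orthogonal sum $P^\circ\perp L'$ over $R_p$. Suppose that $\theta-\theta_0\in\E\otimes\Z_p$ on $P^\circ$, that $L'$ is projective with $S$ unimodular, and that $L\otimes\Q_p\cong P_h\otimes\Q_p$ as modules. Then $(L,\theta)$ is isomorphic to an admissible form.
\end{lemma}
\begin{proof}
Comparing ranks, $L'$ is isomorphic as a module to the projective summand above. On a projective module, the forms $T+T^*$ lie in $\E\otimes\Z_p$, and the class of $\theta$ modulo these forms is a nonsingular $(-1)$-quadratic form. By Wall's theorem it suffices to compare $\theta$ with $\theta_h$ modulo the radical. There each component is split, hermitian over a finite field, or alternating, and is thus determined by its rank. The one exception is a quadratic form of rank $2h$ over $\mathbb F_2$ when $p=2$. Its Arf invariant can be matched by adding to $\theta_h$ a diagonal matrix with entries $0$ and $1$ on $R^{2h}$, and such a matrix lies in $\E$.
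\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
Necessity follows from Lemma \ref{lem:sign}. Conversely, let $(V,\theta)$ satisfy (i) and (ii). By Landherr's Theorem, and the classification of alternating forms at $g=\pm1$, we may identify $(V,S)$ with $(P_h\otimes\Q,S)$. Condition (ii) then gives isometries $\alpha_p$ of $(P_h\otimes\Q_p,S)$ that pull $\theta$ back to admissible forms. For almost all $p$ the form $\theta$ is integral on $P_h\otimes\Z_p$, and Lemma \ref{lem:local} allows us to choose $\alpha_p$ preserving this lattice. Thus $\alpha:=(\alpha_p)$ is an adelic isometry.

The determinant of $\alpha$ is a finite idele of $R\otimes\Q$ whose product with its conjugate is $1$. It equals $1$ at $g=\pm1$. By Hilbert's Theorem 90, which also holds for units at unramified primes, we have $\det\alpha=\bar\beta/\beta$ for a finite idele $\beta$. The matrix $\diag(\beta,\bar\beta^{-1})$ preserves $J_1$. Hence $\alpha':=\alpha\oplus\diag(\beta,\bar\beta^{-1})$ has determinant $1$, and at every prime it pulls $\theta\oplus J_1$ back to an admissible form on $P_{h+1}\otimes\Z_p$.

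The isometries of $S$ that preserve $P_{h+1}\otimes\Z_p$ and its set of admissible forms make up an open subgroup, because $\E$ has finite index in the group of hermitian forms. For almost all $p$ this subgroup is the full stabilizer of the lattice. By strong approximation, $\alpha'=\gamma u$, where $\gamma$ is a rational isometry and each $u_p$ lies in this subgroup. The pullback of $\theta\oplus J_1$ by $\gamma$ is a rational form that is admissible at every prime, so it is admissible over $\Z$. Its polynomial is $D$ by \eqref{eq:dets}.
\end{proof}

\subsection{Residues, and necessity in Theorem \ref{thm:explicit}}

Fix $m\mid n$, now allowing $m=1$, and work with the component $V_m:=V\otimes_Rk$ of a Seifert space. We assume that the characteristic polynomial of $\Gamma$ lies in $\OO[z]$. An invariant maximal ideal of $\OO[z]$ contains neither $z$ nor $1-z$, so we may also regard it as an ideal of $\OO[t^{\pm1}]$. All centers arise in this way. At a real ideal $2z=1$, so the residue characteristic is odd and $t=-1$.

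Let $\x$ be an invariant maximal ideal that is not real. Choose a $\Gamma$-stable $\OO$-lattice $L\subset V_m$ contained in its dual $L^\#$ with respect to $S$. Define the \emph{residue}
\[
\partial_\x(V_m):=\operatorname{length}(L^\#/L)_\x\bmod2 .
\]
Replacing $L$ by $L_1\subset L$ adds twice the length of $(L/L_1)_\x$, so the residue is well defined. The same definition applies over $\Q_p$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(1)] For an admissible form, $\partial_\x(V_m)=1$ if and only if $\x$ is special. (No ideal is special when $m=1$.)
\item[(2)] If $p\nmid m$ and all residues above $p$ vanish, then $V_m\otimes\Q_p$ contains a $\Gamma$-stable lattice on which $S$ is unimodular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L$ be the image of $P_h$. It is unimodular if $m=1$. Otherwise $L^\#/L\cong(\OO/\langle1-\zeta_m\rangle)^{\lambda-1}$, which vanishes unless $m$ is a power of a prime $p$. In that case \eqref{eq:shape} shows that $\Gamma$ acts on $L^\#/L$ as $(U+U^T)^{-1}U$ modulo $p$. Its characteristic polynomial corresponds to $\delta_\lambda(t)$, which is separable modulo $p$.

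(2) Take $L$ maximal. Then $L^\#/L$ has no nonzero isotropic submodule. It is therefore a sum, over invariant maximal ideals, of anisotropic spaces over the residue fields. At a nonreal ideal such a space is hermitian over a finite field, so it has dimension at most $1$, and hence $0$. A real ideal occurs only if $m\leq2$, and then the space is alternating, hence zero.
\end{proof}

We next reduce to semisimple spaces. A maximal flag of isotropic $\Gamma$-stable subspaces, together with their orthogonal complements, filters $V_m$ with semisimple quotients. The associated graded space has the same characteristic polynomial as $V_m$, and the same signature at every eigenvalue. It also has the same residues, since $\operatorname{gr}(L^\#)=(\operatorname{gr}L)^\#$.

A semisimple $V_m$ is the orthogonal sum of some $\mathbb H(Y)$ and of spaces $V_q$ indexed by the reciprocal factors. Here $V_q$ is a $K_q$-vector space and $S=\tr_{K_q/k}\circ S_q$ for a skew-hermitian form $S_q$. Computing with lattices over the ring of integers of $K_q$ gives
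\begin{equation}\label{eq:resformula}
\partial_\x(V_q)\equiv\sum_{\w}\bigl(\nu_\w(\det S_q)+\nu_\w(\mathfrak d_q)\dim_{K_q}V_q\bigr)\pmod2,
\end{equation}
where $\mathfrak d_q$ is the different of $K_q/k$ and $\w$ runs over the invariant primes above $\x$. Indeed, the other primes above $\x$ cancel in pairs. An invariant prime has odd residue degree over $\x$, because the involution is nontrivial on the residue field of $\x$. Such a prime is inert over $K_q^+$, so the local norms at it are the elements of even valuation. Note also that $\mathbb H(Y)$ has no residues.

We need a reference form. Let $\chi\in\OO[z]$ be monic of degree $N$, with $\bar\chi=(-1)^N\chi$. On $\OO[z]/\langle\chi\rangle$, the coefficient of $z^{N-1}$ in $\bar ab$ defines a unimodular form, and the polynomials of degree less than $\lfloor N/2\rfloor$ are isotropic. For even $N$ this form is skew-hermitian, and all its signatures vanish. For odd $N$ it is hermitian, and we multiply it by $(-1)^{(N-1)/2}(\zeta_m-\bar\zeta_m)$. The form $-iS$ then has signature $1$ whenever $\operatorname{Im}\zeta>0$. In both cases we denote the resulting space by $V(\chi)$.

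\begin{lemma}\label{lem:recip}
Let $V_m$ be semisimple, and let $\K$ be a class that is not free. Let $\sigma_\K(\zeta)$ be the signature of $-iS$ on $V_\K:=\bigoplus_{q\in\K}V_q$ at $\zeta$. Then the left hand side of \eqref{eq:parity} is congruent modulo $2$ to the sum of $\partial_\x(V_m)$ over the centers $\x$ of $\K$. Moreover, $\varepsilon_\K=0$ unless $\zeta_m-\bar\zeta_m$ is a unit.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic polynomial of $\Gamma$ on $V_\K$. Suppose that $\deg\chi$ is odd and that a prime $\mathfrak p$ of $\OO$ contains $\zeta_m-\bar\zeta_m$. Over the completion at $\mathfrak p$, the polynomial $\chi$ has an invariant irreducible factor of odd degree. The involution is trivial on $\OO/\mathfrak p$, and hence on the corresponding residue extension, whose degree is odd. This gives a real center, a contradiction. The last assertion follows, and $V(\chi)$ has a unimodular lattice in all cases.

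For $q\in\K$, let $c_q\in K_q^+$ be the ratio of the determinants of $S_q$ for $V_\K$ and for the graded space of $V(\chi)$. The latter has no residues. By \eqref{eq:resformula}, other classes contribute nothing at the centers of $\K$, and the sum of the residues counts modulo $2$ the finite places at which the $c_q$ are not norms.

For $m=2$ there are no nonsplit real places, since $\K$ is not free. For $m\geq3$ they correspond to the pairs $(\zeta,\tau)$, where $\operatorname{Im}\zeta>0$ and $\tau$ is a root of $q$ on the unit circle. At such a place, $c_q<0$ exactly when half the difference of the two signatures is odd. Hilbert reciprocity, summed over $q\in\K$, gives the result.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:explicit}]
Take an admissible form with polynomial $D$, and pass to the graded spaces. Diagonalize $-iS$ on the eigenspace of each root on the unit circle, and use the signs of the diagonal entries. The other eigenspaces form a hyperbolic summand. Thus Lemma \ref{lem:sign} gives (a), and Lemmata \ref{lem:res}(1) and \ref{lem:recip} give (b).
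\end{proof}

\subsection{Sufficiency in Theorem \ref{thm:explicit}}

Let $D$ be tame, and fix signs satisfying (a) and (b). Tameness has two consequences at a prime $p\mid n$. First, an invariant maximal ideal above $p$ that contains $D(\zeta_m,t)$ lies below exactly one prime of one $K_q$, and $q$ has multiplicity $1$. In particular, every special ideal is a center. Second, for odd $p$, the multiplicity of $t=-1$ as a root of $D(\pm1,t)$ modulo $p$ has the parity of $\lambda-1$, by \eqref{eq:M}. So a real center above $p$ occurs only when $\lambda$ is even and $m>1$ is a power of $p$, and it comes from the factor $t+1$ of $\delta_\lambda$.

\subsubsection{The rational space}

We construct $W=\bigoplus_{m\mid n}W_m$, on which $\Gamma(1-\Gamma)$ is invertible. Let $W_1$ be the reference space of the polynomial corresponding to $\Delta_0$. For $m>1$, start from a semisimple space $W_m$ whose characteristic polynomial corresponds to $D(\zeta_m,t)$. By weak approximation, we can take the forms $S_q$ diagonal with the prescribed signs.

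Call $\x$ \emph{bad} if $\partial_\x(W_m)$ differs from the value in Lemma \ref{lem:res}(1). There are finitely many bad ideals, and all are centers. By Hilbert reciprocity, we may multiply a diagonal entry of $S_q$ by an element that fails to be a norm at exactly two chosen nonsplit places. By \eqref{eq:resformula}, each chosen prime changes the residue at its center, if that center is not real, and no other residue changes. Repeating this along a chain of factors, we can remove two bad ideals in the same class. In a free class we can also remove a single one, by ending the chain at a real center or, if $m=2$, at a real place. A class that is not free has an even number of bad ideals, by (b) and Lemma \ref{lem:recip}.

We may therefore assume that $W$ has the residues listed in Lemma \ref{lem:res}(1). Its signatures are the $\rho_j$, by (a) and complex conjugation. (At $\zeta=-1$ both numbers are $0$.)

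\subsubsection{A lattice at a prime dividing $n$}

Fix $p\mid n$ and a large $h$. Put
\[
\chi(z):=\delta_\lambda(g)^{-1}z^h(z-1)^{h+\lambda-1}D\bigl(g,z/(z-1)\bigr).
\]
This is a monic polynomial over $R_p$, and $\bar\chi=\pm\chi$. Let $\omega$ be the polynomial obtained in the same way from $\delta_\lambda(gt)$ with $h=0$. By tameness and Hensel's Lemma, over each local factor of $R_p$ we have
\[
\chi=\chi_0\,\chi_1\,\chi_2\,\chi_3 .
\]
Modulo the radical, the four factors are pairwise coprime, $\chi_0$ and $\chi_1$ are powers of $z$ and $z-1$, and $\chi_2\chi_3$ is separable and coprime to $z(z-1)$. We take $\chi_2\equiv\omega\bmod\langle1-g\rangle$ over $R_p^\circ$, and $\chi_2=1$ over the other factors. We build a lattice from three pieces.

\emph{The factor $\chi_2$.} The algebra $R_p^\circ[z]/\langle\omega\rangle$ is \'etale over $R_p^\circ$, and it acts on $P^\circ$ through the endomorphism $\Gamma$ of $\theta_0$. It contains a unique root $z'\equiv z\bmod\langle1-g\rangle$ of $\chi_2$, and uniqueness gives $\bar z'=1-z'$. Since $z'$ generates the algebra, its characteristic polynomial is $\chi_2$. Give $P^\circ$ the form $S(x,z'y)$. This differs from $\theta_0$ by $T+T^*$, where $T(x,y):=S(x,(z'-z)zy)$. Multiplication by $1-g$ on $P_0$ factors through a free module. So $T$ is a sum of forms $\overline{\alpha(x)}\beta(y)$, and $T+T^*\in\E\otimes\Z_p$.

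\emph{The factor $\chi_3$.} The algebra $R_p[z]/\langle\chi_3\rangle$ is \'etale over $R_p$ and has no real maximal ideal. By the Chinese Remainder Theorem, it contains a unit of the form $u=a-\bar a$. We give this projective module the unimodular form $S(x,y):=\tr(u\bar xy)$ and the endomorphism $z$.

\emph{The factors $\chi_0$ and $\chi_1$.} Let $Y$ be the summand of $W\otimes\Q_p$ on which $\Gamma$ is topologically nilpotent. Let $\mathfrak M$ be the maximal order of $R\otimes\Q_p$, so that $n\mathfrak M\subset R_p$. The polynomial $f(s):=\det(1-s\Gamma\mid Y)$ is the reversal of $\chi_0$, so it lies in $R_p[s]$. Let $f_1,\ldots,f_r\in\mathfrak M[s]$ be the invariant factors of $1-s\Gamma$ on $Y$, with constant term $1$, padded with ones in each component. Their product is $f$, and they are units modulo $n$. By Whitehead's Lemma there is a product $X(s)$ of elementary matrices over $\mathfrak M[s]$ such that
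\[
\diag(f_1,\ldots,f_r)X(s)\equiv\diag(f,1,\ldots,1)\pmod{n\mathfrak M[s]}.
\]
Thus $\diag(f_1,\ldots,f_r)X(s)X(0)^{-1}$ has entries in $R_p[s]$ and constant term $I$. The block companion matrix of its reversal acts on a free $R_p$-module, which is rationally the sum of $Y$ and a nilpotent part. We may assume $h$ so large that, after adding a projective module with $\Gamma=0$, the resulting module $Y'$ has characteristic polynomial $\chi_0$. The third piece is $\mathbb H(Y')$.

By Lemma \ref{lem:local}, the orthogonal sum of the three pieces is admissible, and by \eqref{eq:dets} its polynomial is $D$. Rationally it equals $W^{(p)}\perp\mathbb H(N_p)$, where $\Gamma$ is nilpotent on $N_p$ and $\Gamma(1-\Gamma)$ is invertible on $W^{(p)}$.

\subsubsection{Matching the local and rational spaces}

We claim that $W^{(p)}\cong W\otimes\Q_p$. The underlying modules are isomorphic, by the choice of $Y'$ and the separability of $\chi_2\chi_3$. Decompose each component according to the maximal ideals of $\OO[z]$. The part at a pair of distinct conjugate ideals is hyperbolic, and is determined by its module. At an invariant nonreal ideal, both spaces have rank one over the same local field and have the same residue. They are therefore isometric, by \eqref{eq:resformula}.

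There remains the real center, when $\lambda$ is even and $m>1$ is a power of $p$. The part at this center has dimension one over the completion of $k$. Compare $W_m$, enlarged by hyperbolic planes, with $P_h\otimes_Rk$ as skew-hermitian spaces. They have the same signatures. Away from $p$ both have unimodular lattices, by Lemma \ref{lem:res}(2), and $k$ is unramified. So the ratio of their determinants is a local norm away from $p$. By Hilbert reciprocity it is also a norm at the unique prime above $p$. Since all other parts of $W_m\otimes\Q_p$ and $W_m^{(p)}$ agree, the two one-dimensional parts agree as well. This proves the claim.

Use the same $h$ for all $p\mid n$. By \eqref{eq:dets}, the dimension of $N_p$ at $\zeta$ depends only on the order of $\zeta$, and not on $p$. Choose an $R\otimes\Q$-module $N$ with a nilpotent endomorphism whose dimensions exceed these by a common constant. We give it so many Jordan blocks of each required size that $N\otimes\Q_p\cong N_p\oplus N_p'$ for all $p\mid n$. Then $N'_p$ is free over $R\otimes\Q_p$. A nilpotent endomorphism is conjugate to its multiples by powers of $p$, so $N_p'$ contains a stable free $R_p$-lattice. Adding $\mathbb H$ of this lattice preserves admissibility and the polynomial $D$.

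Hence $V:=W\perp\mathbb H(N)$ satisfies condition (ii) of Theorem \ref{thm:LG} for $p\mid n$. For $p\nmid n$ the ring $R_p$ is the product of the rings $\Z[\zeta_m]\otimes\Z_p$, and (ii) follows from Lemmata \ref{lem:res}(2) and \ref{lem:local}. Condition (i) holds by construction. Therefore $D$ is realizable. \qed

\subsection{Proof of Corollary \ref{cor:irr}}

Necessity follows from (a). Conversely, let $D$ be as in the statement. The case $\lambda=1$ is the theorem of \cite{DL}, so let $\lambda>1$. For each prime power $m>1$ dividing $n$, the polynomial $D(\zeta_m,t)$ is congruent to $\delta_\lambda\Delta_0$ modulo $1-\zeta_m$. Its norm is thus a nontrivial factor of $\Delta$. Irreducibility forces $n$ to be prime, $\Delta_0=1$, and $D(\zeta_n,t)$ to be irreducible. So $D$ is tame and has a single class $\K$. By \eqref{eq:M}, the number of roots of $D(\zeta,t)$ on the unit circle has the parity of $\lambda-1$. Hence there are signs satisfying (a). It remains to check (b) when $\K$ is not free. Here $s_\K$ is the number of all special ideals.

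If $n$ is odd, then $\lambda$ is odd by the last assertion of Lemma \ref{lem:recip}. Condition (b) then says that $\frac12\sum_{j<n/2}\rho_j$ has the parity of $s_\K$, which depends only on $(n,\lambda)$. It follows by adding the congruences \eqref{eq:parity} for the torus knot polynomial $\delta_\lambda(gt)$, which is tame and realizable and has no real center.

If $n=2$, take the reference space of $D(-1,t)$ and multiply its form by $2$. Since $D(-1,t)\equiv\delta_\lambda(t)\bmod2$, the residues become $1$ exactly at the special ideals. By Lemma \ref{lem:recip}, $s_\K$ is even. \qed

\section{Applications}\label{sec:app}

\subsection{Murasugi's conditions are insufficient in every period}

\begin{corollary}\label{cor:noroots}
Let $K$ have period $n\geq3$, and suppose that $\Delta_K$ has no root on the unit circle. Then $\lambda=1$, and for every prime $p\mid n$ the polynomial $\Delta_K$ is a unit times a $p$-th power in $\mathbb F_p[t^{\pm1}]$.
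\end{corollary}
\begin{proof}
Since $n\nmid\lambda$, we have $\rho_1\geq(\lambda-1)/3$. So $\lambda=1$ by Corollary \ref{cor:roots}, and $\Delta_K\doteq\det D(C,t)$. This resultant is a $p$-th power modulo $p$, because $x^n-1\equiv(x^{n/p}-1)^p$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $n\geq2$ there is a Murasugi polynomial $D$ such that $\Delta_D$ is not the Alexander polynomial of any knot of period $n$. If $n\geq3$, such a $D$ exists for every odd $\lambda\geq3$ coprime to $n$.
\end{theorem}
\begin{proof}
Let $n\geq3$. Put $d(t):=t^{(1-\lambda)/2}\delta_\lambda(t)$ and $e(t):=2-t-t^{-1}$, and define
\begin{equation}\label{eq:counter}
D:=(gt)^{(\lambda-1)/2}\Bigl(d(g)\bigl(1+Me(g)e(t)\bigr)+d(t)-\lambda\Bigr).
\end{equation}
This satisfies \eqref{eq:M} with $\Delta_0=1$. On the unit circle, $|d(t)-\lambda|$ is bounded by a constant times $e(t)$. Also $d(\zeta)\ne0$ and $e(\zeta)>0$ for $\zeta^n=1$, $\zeta\neq1$. So for a large integer $M$, the polynomial $\Delta_D$ has no root on the unit circle. Modulo a prime $p\mid n$, the product $\delta_\lambda\Delta_D$ is a $p$-th power, while $\delta_\lambda$ is separable and not a unit. Hence $\Delta_D$ violates Corollary \ref{cor:noroots}.

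For $n=2$, let
\[
\Phi_{10}:=t^4-t^3+t^2-t+1,\qquad q:=t^6-2t^5-t^4+5t^3-t^2-2t+1 .
\]
Then $q\equiv\delta_3\Phi_{10}\bmod 2$, and both factors are irreducible modulo $2$. So the values $D(1,t)=t^{-2}\delta_3\Phi_{10}$ and $D(-1,t)=t^{-2}q$ define a Murasugi polynomial of type $(2,3)$. With $x=t+t^{-1}$ we have $t^{-3}q=1+(x-2)^2(x+2)$. This cubic is irreducible and positive on $[-2,2]$. Together with the factorization modulo $2$, this shows that $q$ is irreducible and has no root on the unit circle.

Suppose that a knot of period $2$ has polynomial $\Phi_{10}q$. The congruence $\Phi_{10}q\doteq\delta_\lambda\Delta_0^2\bmod2$ forces $\lambda=3$ and $\Delta_0\doteq\Phi_{10}$, so $D$ is realizable. But $q(-1)=-1$, so $q$ has no real center, and its class is not free. It has exactly one special center, namely $\langle2,\delta_3\rangle$. This contradicts (b).
\end{proof}

\begin{example}\label{ex:family}
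Let $(n,\lambda)=(3,5)$, and write the polynomial \eqref{eq:family} as $q_M^2$. In the notation above, $D:=(gt)^2(d(g)+d(t)-5+Me(g)e(t))$ is a tame Murasugi polynomial with $\Delta_0=1$ and $D(\zeta_3,t)=\zeta_3^2q_M$. The polynomial $t^{-2}q_M$ is a monic quadratic in $x=t+t^{-1}$, with values $-1$ at $x=2$ and $12M-5$ at $x=-2$. Moreover $q_M\equiv\delta_5\bmod3$, and $\delta_5$ is irreducible modulo $3$.

If $M\leq0$, then $q_M$ has no root on the unit circle, and Corollary \ref{cor:noroots} excludes period $3$. If $M\geq1$, it has two such roots. There is one class, with $s_\K=1$ and $\varepsilon_\K=0$. Since $\rho_1=2$, giving both roots the sign $+1$ satisfies (a) and (b). So $q_M^2$ belongs to a knot of period $3$.
\end{example}

\subsection{Links with an unknotted component}

Hillman \cite{Hil} showed, by an example with linking number $6$, that the Torres conditions do not characterize the Alexander polynomials of two-component links. For links with an unknotted component, we obtain examples with every odd linking number greater than $1$.

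\begin{corollary}
For every odd $\lambda\geq3$ there is a Laurent polynomial in two variables that satisfies the Torres conditions for two unknots with linking number $\lambda$, but is not the Alexander polynomial of any link whose first component is unknotted.
\end{corollary}
\begin{proof}
Choose $M$ as in the proof of Theorem \ref{thm:counter} for $n=4$, and regard \eqref{eq:counter} as an element of $\Z[g^{\pm1},t^{\pm1}]$. It satisfies \eqref{eq:M} with $\Delta_0=1$ in this ring, and these are the Torres conditions. If it belonged to such a link, the second component would lift to a knot of period $4$ in the cover branched over the first. By Murasugi's formula \cite{Mur}, this knot would have Alexander polynomial $\Delta_D$, contrary to the proof of Theorem \ref{thm:counter}.
\end{proof}

\end{document}
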